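\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\cM}{\mathcal M}
\newcommand{\dn}{\partial_{\mathbf n}}

\title{A short proof of existence and uniqueness of strong solutions in a system of cross-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Berendsen, Burger, Ehrlacher and Pietschmann provides a unique global strong solution to a cross-diffusion system with size exclusion in dimension at most three, under an explicit closeness condition on the coefficients. We give a short proof, under the same condition, which works in every dimension. For existence, the Laplacian is replaced by its Yosida approximation. This gives an ordinary differential equation that preserves non-negativity and the volume constraint. For uniqueness, we show by completing a square that $\int_\Omega |u-v|^2/(3-|v|^2)\,dx$ does not increase along two solutions $u$ and $v$. The same computation yields uniqueness and $L^2$ stability of weak solutions.
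\end{abstract}

\section{Introduction}

Cross-diffusion systems describe mixtures in which the gradient of one species drives a flux of the others. A basic example comes from lattice models where particles of $n+1$ species move by swapping sites \cite{BDPS,BBEP}. On a bounded domain $\Omega\subset\R^d$, their volume fractions $u=(u_0,\dots,u_n)$ solve
\begin{equation}\label{eq:sys}
\partial_t u_i=\nabla\cdot\Big[\sum_{j\ne i}K_{ij}(u_j\nabla u_i-u_i\nabla u_j)\Big]
\quad\text{in }(0,T)\times\Omega,\qquad i=0,\dots,n,
\end{equation}
with no flux through $\partial\Omega$. The solutions of interest take values in the simplex
\[
\Pb:=\Big\{p\in[0,\infty)^{n+1}:\ \sum_{i=0}^n p_i=1\Big\}.
\]

For positive symmetric coefficients, weak solutions were constructed in \cite{BE} by the entropy method of \cite{J}. Berendsen, Burger, Ehrlacher and Pietschmann \cite[Theorem~2.3]{BBEP} treated existence and uniqueness of strong solutions for $H^1$ data, $d\le3$ and coefficients close to one another. They solve a truncated linear system by contraction, pass to the nonlinear system by a second fixed point theorem, and recover non-negativity through a further regularization and an auxiliary uniqueness result. Their uniqueness argument combines estimates in $L^2$ and $H^1$ with interpolation.

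Seis and Winkler \cite{SW} later used Carleson-type norms to treat bounded data on the torus. Their smallness constant is not explicit, and their uniqueness class involves a scale-invariant bound on the gradient. Without any closeness condition, Hopf and Burger \cite{HB} proved weak-strong uniqueness when the strong solution is Lipschitz and strictly positive. The preprint \cite{GHJ} states such a result under weaker requirements, which the strong solutions of \cite{BBEP} meet. We comment on the interpolation step of \cite{BBEP,GHJ} in Remark~\ref{rem:compare}.

\medskip

The purpose of this note is to give a short proof of the theorem of \cite{BBEP}. From that paper we keep two ideas: viewing \eqref{eq:sys} as a perturbed heat equation, and testing with the Laplacian of the solution. None of its results is used. We add two observations.

First, if $\Delta$ is replaced by its Yosida approximation in the non-divergence form of \eqref{eq:sys}, the system retains the gain-and-loss structure of the lattice model. The approximate solutions therefore stay in $\Pb$, and no truncation is needed. Resolvent and nonlocal regularizations of other cross-diffusion systems appear in \cite{LPR,GV}.

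Second, dividing $|u-v|^2$ by a concave function of $v$ creates a dissipation term of size $|u-v|^2|\nabla v|^2$. This is the term that the plain $L^2$ estimate cannot control, and uniqueness becomes a pointwise inequality between vectors of $\R^{n+1}$. Dividing a distance by a concave weight is an idea of J\"ager and Kaul \cite{JK}, who combined it with the maximum principle to study harmonic maps.

\medskip

Section~\ref{sec:main} contains the statements and Section~\ref{sec:proof} the proof of the main theorem. Section~\ref{sec:stab}, which that proof does not need, extends the uniqueness argument to weak solutions.

\section{Main results}\label{sec:main}

\subsection{Notation and preliminaries}

Let $T>0$ and $n,d\ge1$, let $\Omega\subset\R^d$ be a bounded regular domain with outer normal $\mathbf n$, and set $Q_T:=(0,T)\times\Omega$. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. Spaces of scalar and of $\R^{n+1}$-valued functions are denoted alike. Put
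\[
K^+:=\max_{i\ne j}K_{ij},\quad K^-:=\min_{i\ne j}K_{ij},\quad
K:=\frac{K^++K^-}2,\quad \kappa:=\frac{K^+-K^-}2 .
\]
The hypotheses are those of \cite{BBEP}.

\begin{assumption}\label{ass:1}
$K_{ij}=K_{ji}>0$ whenever $i\neq j$.
\end{assumption}

\begin{assumption}\label{ass:2}
$K>2n\kappa$.
\end{assumption}

After rescaling time we may and do assume that $K=1$. Then $|K_{ij}-1|\le\kappa$ and $0<K_{ij}\le2$. Assumption~\ref{ass:2} will be used only through its consequence
\begin{equation}\label{eq:small}
\kappa\sqrt{n+1}\le\frac{\sqrt3}{4}.
\end{equation}
Indeed, $\kappa=0$ if $n=1$, and $\sqrt{n+1}/(2n)\le\sqrt3/4$ if $n\ge2$.

For $a,\xi\in\R^{n+1}$, define
\[
B(a,\xi)_i:=\sum_{j\ne i}(K_{ij}-1)(a_j\xi_i-a_i\xi_j),\qquad A(a)\xi:=\xi+B(a,\xi).
\]
The map $B$ is bilinear and antisymmetric. Differences and derivatives of $\Pb$-valued functions take values in $E:=\{\xi\in\R^{n+1}:\sum_i\xi_i=0\}$, and
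\begin{equation}\label{eq:A}
(A(p)\xi)_i=\sum_{j\ne i}K_{ij}(p_j\xi_i-p_i\xi_j)\qquad\text{for }p\in\Pb,\ \xi\in E.
\end{equation}
Since $\nabla\cdot(u_j\nabla u_i-u_i\nabla u_j)=u_j\Delta u_i-u_i\Delta u_j$, the no-flux problem for \eqref{eq:sys} reads
\begin{equation}\label{eq:strong}
\partial_tu=A(u)\Delta u\ \text{ in }Q_T,\qquad A(u)\dn u=0\ \text{ on }(0,T)\times\partial\Omega .
\end{equation}
By \eqref{eq:coer} below, the boundary condition is equivalent to $\dn u=0$. A \emph{strong solution} is a $\Pb$-valued function in
\[
W:=L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))
\]
which satisfies \eqref{eq:strong} almost everywhere. By Green's formula it satisfies, for almost every $t$,
\begin{equation}\label{eq:weak}
\langle\partial_tu,\varphi\rangle=-\sum_{k=1}^d\int_\Omega\partial_k\varphi\cdot A(u)\partial_ku\,dx
\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
A \emph{weak solution} is a $\Pb$-valued function in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ which satisfies \eqref{eq:weak}. Such functions belong to $C([0,T];L^2(\Omega))$.

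We recall the standard facts on the Neumann problem that we need. For $h>0$ and $f\in L^2(\Omega)$, there is a unique $y=:J_hf\in H^2(\Omega)$ with $y-h\Delta y=f$ and $\dn y=0$. Moreover,
\begin{equation}\label{eq:H2}
\|y\|_{H^2(\Omega)}\le C_\Omega(\|y\|+\|\Delta y\|)\qquad\text{for all }y\in H^2(\Omega)\text{ with }\dn y=0 .
\end{equation}
A boundary of class $C^{1,1}$ suffices for this \cite[Chapter~2]{G}. Clearly $J_h1=1$. Testing with $y$ and with its negative part shows that $\|J_hf\|\le\|f\|$, and that $J_hf\ge0$ if $f\ge0$. Hence $J_h$, acting componentwise, maps the closed convex set
\[
\cM:=\{u\in L^2(\Omega):\ u(x)\in\Pb\text{ for a.e. }x\}
\]
into itself.

\subsection{Main results}

For $d\le3$, the following statement is \cite[Theorem~2.3]{BBEP}.

\begin{theorem}[Existence and uniqueness of strong solutions]\label{thm:main}
Let $d\ge1$ and let Assumptions~\ref{ass:1} and~\ref{ass:2} hold. For each $u^0\in H^1(\Omega)\cap\cM$, problem \eqref{eq:strong} has exactly one solution $u$ with $u(0)=u^0$ such that
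\begin{itemize}
\item[(i)] $u\in L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$;
\item[(ii)] $u\in\Pb$ almost everywhere in $Q_T$.
\end{itemize}
\end{theorem}

The proof also gives uniqueness of weak solutions, which \cite{BBEP} obtains for $d=1$ and $H^1$ data.

\begin{theorem}[Stability of weak solutions]\label{thm:stab}
Let $d\ge1$ and let Assumptions~\ref{ass:1} and~\ref{ass:2} hold. Any two weak solutions $u$ and $v$ satisfy
\[
\|u(t)-v(t)\|^2\le\tfrac32\,\|u(0)-v(0)\|^2\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{An auxiliary lemma}

Recall Lagrange's identity
\[
|a\wedge\xi|^2:=\sum_{i<j}(a_j\xi_i-a_i\xi_j)^2=|a|^2|\xi|^2-(a\cdot\xi)^2 .
\]

\begin{lemma}\label{lem:alg}
We have
\begin{align}
|B(a,\xi)|&\le\tfrac{\sqrt3}4|a\wedge\xi|\le\tfrac{\sqrt3}4|a||\xi|&&\text{for }a,\xi\in\R^{n+1},\label{eq:bound}\\
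\xi\cdot A(p)\xi&\ge\tfrac1{\sqrt2}|\xi|^2&&\text{for }p\in\Pb,\ \xi\in E.\label{eq:coer}
\end{align}
\end{lemma}

\begin{proof}
If $n=1$ then $B=0$, so let $N:=n+1\ge3$. By the symmetry of $(K_{ij})$, for all $\eta\in\R^{N}$,
\[
\eta\cdot B(a,\xi)=\sum_{i<j}(K_{ij}-1)(a_j\xi_i-a_i\xi_j)(\eta_i-\eta_j).
\]
Lagrange's identity gives $\sum_{i<j}(\eta_i-\eta_j)^2\le N|\eta|^2$, so \eqref{eq:bound} follows from the Cauchy--Schwarz inequality and \eqref{eq:small}.

Since $A$ is affine, it suffices to check \eqref{eq:coer} at a vertex $p=e_l$ of $\Pb$. For $\xi\in E$ we have $\sum_{i\ne l}(\xi_i-\xi_l)^2=|\xi|^2+N\xi_l^2$, whence
\begin{align*}
|\xi\cdot B(e_l,\xi)|&\le\kappa\sum_{i\ne l}|\xi_i||\xi_i-\xi_l|
\le\frac{\kappa}{2\sqrt N}\sum_{i\ne l}\big(N\xi_i^2+(\xi_i-\xi_l)^2\big)\\
&=\kappa\sqrt N\,\frac{N+1}{2N}|\xi|^2\le\frac{\sqrt3}6|\xi|^2 .
\end{align*}
Finally, $1-\sqrt3/6>0.71>1/\sqrt2$.
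\end{proof}

\subsection{Uniqueness of strong solutions}

\begin{lemma}[A non-increasing weighted distance]\label{lem:uniq}
If $u$ and $v$ are strong solutions, then
\[
H(t):=\frac12\int_\Omega\frac{|u-v|^2}{3-|v|^2}\,dx
\]
is non-increasing on $[0,T]$. In particular, $u(0)=v(0)$ implies $u=v$.
\end{lemma}

\begin{proof}
Set $w:=u-v$, $g:=3-|v|^2$ and $z:=w/g$. As $|v|\le1$, we have $2\le g\le3$. The functions $u$ and $v$ are bounded and lie in $H^1(Q_T)$, so the same is true of $z$ and $|z|^2v$. By the chain rule, $H$ is absolutely continuous and
\begin{equation}\label{eq:chain}
H'=\langle\partial_tw,z\rangle+\langle\partial_tv,|z|^2v\rangle .
\end{equation}
Thus \eqref{eq:weak} gives $H'=-\sum_k\int_\Omega D_k\,dx$, where
\[
D_k:=\partial_kz\cdot\big(A(u)\partial_kw+B(w,\partial_kv)\big)+\partial_k(|z|^2v)\cdot A(v)\partial_kv .
\]
We show that $D_k\ge0$ almost everywhere. Fix $k$ and write
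\[
\zeta:=\partial_kz\in E,\qquad\xi:=\partial_kv\in E,\qquad y:=g\xi+2(v\cdot\xi)v .
\]
From $w=gz$ we get $\partial_kw=g\zeta-2(v\cdot\xi)z$. From $u=v+gz$ and the antisymmetry of $B$ we get $A(u)z=z-B(z,v)$. The two summands of $D_k$ are therefore
\begin{gather*}
g\,\zeta\cdot A(u)\zeta-2(z\cdot\zeta)(v\cdot\xi)+\zeta\cdot B(z,y),\\
|z|^2\,\xi\cdot A(v)\xi+2(z\cdot\zeta)(v\cdot\xi)+2(z\cdot\zeta)\,v\cdot B(v,\xi).
\end{gather*}
The middle terms cancel. Lemma~\ref{lem:alg}, together with $g\ge2$ and $|v|\le1$, yields
\[
D_k\ge\frac1{\sqrt2}\big(2|\zeta|^2+|z|^2|\xi|^2\big)-\frac{\sqrt3}4|z||\zeta|\big(|y|+2|v\wedge\xi|\big).
\]
Since $g+|v|^2=3$, we have $|y|^2=g^2|\xi|^2+12(v\cdot\xi)^2$, and so
\[
|y|^2+12|v\wedge\xi|^2=(g^2+12|v|^2)|\xi|^2=(3+|v|^2)^2|\xi|^2\le16|\xi|^2 .
\]
By the Cauchy--Schwarz inequality, $|y|+2|v\wedge\xi|\le(1+\frac13)^{1/2}\cdot4|\xi|=\frac8{\sqrt3}|\xi|$. Hence
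\[
D_k\ge\frac1{\sqrt2}\big(2|\zeta|^2+|z|^2|\xi|^2\big)-2|z||\zeta||\xi|
=\frac1{\sqrt2}\big(\sqrt2\,|\zeta|-|z||\xi|\big)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Existence for a regularized problem}

We replace $\Delta$ by the bounded operator $\Delta J_h=(J_h-I)/h$.

\begin{lemma}\label{lem:reg}
Let $h>0$ and $u^0\in H^1(\Omega)\cap\cM$. There is $u\in C^1([0,T];L^2(\Omega))$ with values in $\cM$ such that
\begin{equation}\label{eq:reg}
\partial_tu=A(u)\Delta v,\qquad v=J_hu,\qquad u(0)=u^0 .
\end{equation}
It satisfies
\begin{equation}\label{eq:apriori}
\sqrt2\int_0^T\|\Delta v\|^2\,dt\le\|\nabla u^0\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (Existence).} For $u\in\cM$, let $v:=J_hu\in\cM$ and $G(u):=u+\frac12A(u)(v-u)$. By \eqref{eq:A},
\[
G(u)_i=u_i\Big(1-\frac12\sum_{j\ne i}K_{ij}v_j\Big)+\frac12\,v_i\sum_{j\ne i}K_{ij}u_j .
\]
These components are non-negative because $0<K_{ij}\le2$, and they sum to $1$ because $K_{ij}=K_{ji}$. Thus $G$ maps $\cM$ into itself. As all $u_j$ and $v_j$ lie in $[0,1]$, it is Lipschitz for the $L^2$ norm, with constant $L$, say.

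With $\lambda:=2/h$, the equation in \eqref{eq:reg} is $\partial_tu=\lambda(G(u)-u)$. We solve it in the classical way (cf.\ \cite[Chapter~I]{Br}), through the integral form
\[
u(t)=e^{-\lambda t}u^0+\int_0^t\lambda e^{-\lambda(t-s)}G(u(s))\,ds .
\]
The right-hand side is an average of elements of $\cM$, so it defines a map of $C([0,T];\cM)$ into itself. For the norm $\sup_te^{-\lambda Lt}\|u(t)\|$, this map is a contraction with constant $L/(1+L)$. Its fixed point is $C^1$ in time and solves \eqref{eq:reg}.

\smallskip
\emph{Step 2 (A priori estimate).} We have $v\in C^1([0,T];H^2(\Omega))$, $\dn v=0$ and $u=v-h\Delta v$. Let $F:=\|\nabla v\|^2+h\|\Delta v\|^2$. Integration by parts and \eqref{eq:coer} give
\[
F'=-2(\partial_tu,\Delta v)=-2(A(u)\Delta v,\Delta v)\le-\sqrt2\,\|\Delta v\|^2 .
\]
Moreover,
\[
F(0)=-(u^0,\Delta v(0))=(\nabla u^0,\nabla v(0))\le\|\nabla u^0\|\,F(0)^{1/2},
\]
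so $F(0)\le\|\nabla u^0\|^2$. Integrating in time proves \eqref{eq:apriori}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Uniqueness is contained in Lemma~\ref{lem:uniq}. For existence, let $u^h$ and $v^h=J_hu^h$ be given by Lemma~\ref{lem:reg}. Both take values in $\Pb$. By \eqref{eq:apriori} and \eqref{eq:reg}, the functions $\Delta v^h$, $\partial_tu^h$ and $\partial_tv^h=J_h\partial_tu^h$ are bounded in $L^2(Q_T)$ uniformly in $h$. In view of \eqref{eq:H2}, $(v^h)$ is bounded in $W\subset H^1(Q_T)$. Along a sequence $h\to0$, it converges to some $u$ weakly in $W$ and, by Rellich's theorem, strongly in $L^2(Q_T)$. The limit takes values in $\Pb$ and satisfies $\dn u=0$.

Next, $u^h=v^h-h\Delta v^h$ also converges to $u$ strongly in $L^2(Q_T)$, and hence weakly in $H^1(0,T;L^2(\Omega))$, where it is bounded. In particular $u(0)=u^0$. Since $A$ is affine, $A(u^h)\to A(u)$ strongly in $L^2(Q_T)$, while $\Delta v^h\rightharpoonup\Delta u$ weakly in $L^2(Q_T)$. Passing to the limit in \eqref{eq:reg} in the sense of distributions gives $\partial_tu=A(u)\Delta u$.
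\end{proof}

\section{Stability of weak solutions}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The proof of Lemma~\ref{lem:uniq} used the strong regularity only to obtain \eqref{eq:chain}. To justify this identity for weak solutions, let $V:=(u,v)$ and $\Phi(p,q):=\frac12|p-q|^2/(3-|q|^2)$, which is smooth near $\Pb\times\Pb$. Fix $0<s<t<T$ and let $V^\delta$ be a mollification of $V$ in time. For small $\delta$, it takes values in the convex set $\Pb\times\Pb$ on $[s,t]$, and
\[
\int_\Omega\Phi(V^\delta(t))\,dx-\int_\Omega\Phi(V^\delta(s))\,dx=\int_s^t\langle\partial_\tau V^\delta,D\Phi(V^\delta)\rangle\,d\tau .
\]
As $\delta\to0$, we have $V^\delta\to V$ in $C([s,t];L^2(\Omega))$ and $\partial_\tau V^\delta\to\partial_\tau V$ in $L^2(s,t;H^1(\Omega)')$. The functions $D\Phi(V^\delta)$ are bounded in $L^2(s,t;H^1(\Omega))$, and so converge weakly to $D\Phi(V)$ in that space. In the limit we obtain \eqref{eq:chain}, integrated over $(s,t)$. Hence $H$ is non-increasing on $(0,T)$, and on $[0,T]$ by continuity. Since $2\le g\le3$,
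\[
\tfrac16\|u(t)-v(t)\|^2\le H(t)\le H(0)\le\tfrac14\|u(0)-v(0)\|^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
Without the weight, testing with $w=u-v$ and using Lemma~\ref{lem:alg} and Young's inequality gives
\[
\frac{d}{dt}\|w\|^2+\|\nabla w\|^2\le C\int_\Omega|w|^2|\nabla v|^2\,dx .
\]
If $\nabla v\in L^2(0,T;L^\infty(\Omega))$, Gronwall's lemma yields the weak-strong estimate of \cite[Theorem~2.4]{BBEP}.

For strong solutions in dimension three, interpolation does not seem to be enough. The result of \cite{GHJ} is stated for $\nabla v\in L^2(0,T;L^p(\Omega))$ with $p>d$, and treats the last integral by the Gagliardo--Nirenberg inequality. By that route we obtain only the Gronwall coefficient $1+\|\nabla v\|_{L^p}^{2p/(p-d)}$, whose exponent is $4$ when $d=3$ and $p=6$. Similarly, in the proof of \cite[Lemma~3.4]{BBEP}, the term $\gamma\|\Delta w\|^2$ to be absorbed carries a factor of order $1+\|\Delta v(t)\|^2$. This factor is known to be integrable in time but not known to be bounded, and we could not justify that step for $d=3$. Lemma~\ref{lem:uniq} avoids both questions.
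\end{remark}

\end{document}
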